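\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\widetilde{\mathbb F}_p}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Hilbert's tenth problem and isometries]{Hilbert's tenth problem for valued fields with an isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

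\begin{abstract}
Let $F$ be a complete nonarchimedean field with finite residue field, and let $K$ be its completed maximal unramified extension, equipped with the Frobenius automorphism $\sigma$. We prove that solvability in $K$ of difference equations with integer coefficients is decidable if and only if $F$ is a finite extension of $\Q_p$. In particular it is undecidable for $\Cp$ and for $\Fp((T))$. The latter field is already undecidable as a module, when both $\sigma$ and $x\mapsto x^p$ act.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Fp$ denote the algebraic closure of $\F_p$. The valued field $\Fp((T))$ carries two commuting operators, the contractive map $Frob_p\colon x\mapsto x^p$ and the isometry $\sigma(\sum a_iT^i)=\sum a_i^pT^i$, and its additive structure is well understood with respect to each of them. For $Frob_p$, model-completeness is due to Rohwer \cite{R}. Onay \cite{On} obtained decidability in the case of $\F_p((T))$, and B\'elair and Point \cite{BP2} obtained quantifier elimination in the case of separably closed valued fields. For $\sigma$, quantifier elimination was proved by B\'elair and Point in \cite{BP1}. In mixed characteristic one can go beyond the additive structure: by a theorem of B\'elair, Macintyre and Scanlon, the full first-order theory of the Witt vectors over $\Fp$ with their Frobenius automorphism is decidable (\cite{BMS}, see also \cite{AD}). This raises the question of what can be decided about a lift of the Frobenius map in characteristic $p$, or on an infinitely ramified field such as $\Cp$.

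We show that in these cases one cannot even decide whether a system of equations has a solution. Let $F$ be a complete nonarchimedean field with finite residue field, and let $\sigma$ be the Frobenius automorphism of its completed maximal unramified extension $K$. Then Hilbert's tenth problem for $(K,\sigma)$, with integer coefficients, is decidable exactly when $F$ is a finite extension of $\Q_p$, that is, in the cases given by \cite{BMS} (Theorem \ref{classification}). The negative answer applies to $\Fp((T))$, and to $\Cp$, $\overline{\Q}$ and $\F_p((T))^{sep}$ with any Frobenius element of the Galois group. It comes from a general criterion for valued fields with an isometry (Theorem \ref{general}). If the valuation is in the language, this criterion also covers $\Cp$ with any Galois automorphism of order divisible by $p$, and Laurent series over any difference field of characteristic $p$ on which $\sigma-1$ is onto. We begin with a result about modules: when the operators of \cite{R} and \cite{BP1} are allowed together, \emph{linear} systems over $\Fp((T))$ are undecidable (Theorem \ref{linear}).

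The closest earlier results are the following. Cherlin proved that $k((T))$ with a predicate for $k$ has an undecidable first-order theory, if $k$ is infinite and perfect of characteristic $p$ (\cite[\S2]{Ch}, see the last remark of \cite{Ka}). As $\sigma(x)=x^p$ defines $\Fp$, this already gives the undecidability of the \emph{full} theory of $(\Fp((T)),\sigma)$. Kartas \cite{Ka} proved that the $\exists\forall$-theory of $k((T))$ with $T$ and the constant term map is undecidable for infinite $k$. Pheidas \cite{Ph} proved existential undecidability in characteristic $p$ with a predicate for the powers of $T$. He used Artin--Schreier equations to multiply valuations by unbounded powers of $p$, and our main tool, the congruence $y-(\sigma(y)-y)^p\equiv u$, is a twisted form of that idea. Our proofs need $\sigma$, and they leave open the decidability of the pure fields $\F_p((T))$ and $\Fp((T))$. The existential theories of these fields without parameters are in fact decidable, by Anscombe and Fehm \cite{AF}.

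We write $\LL_\sigma$ for the language of rings with a symbol for $\sigma$, and $\LL_{\sigma,v}$ for its expansion by a predicate for the valuation ring. \emph{Hilbert's tenth problem} for $(K,\sigma)$ asks for an algorithm deciding whether a finite system of polynomial equations in the $\sigma^j(x_i)$, with integer coefficients, has a solution in $K$. Since $K$ is a field, this amounts to deciding its existential $\LL_\sigma$-theory.

\section{Laurent series as modules}

In this section $K=\Fp((T))$ with the isometry $\sigma$ above, $\OO=\Fp[[T]]$, and $\res(x)$ is the constant term of $x\in K$. We let $\phi$ be the $\Fp$-linear map $x(T)\mapsto x(T^p)$, so that $\phi(\sigma(x))=x^p$.

\begin{notation}
Choose $b_0=1$ and $b_j\in\Fp$ with $b_j^p-b_j=b_{j-1}$ for $j\geq1$. These elements are linearly independent over $\F_p$, because $(\sigma-1)^j$ sends $b_j$ to $1$ and kills $b_0,\dots,b_{j-1}$. For $d\geq 1$ put
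\[
\omega_d=\sum_{j\geq0}b_jT^{dj},\qquad\text{so that}\qquad \sigma(\omega_d)=(1+T^d)\,\omega_d .
\]
Let $A$ be the ring of additive operators on $K$ generated by $\sigma$, $Frob_p$ and the multiplications by $T,\omega_1,\omega_2,\omega_3,\omega_5$. Elements of $A$ are given as expressions in these generators. Positive primitive (p.p.) formulas are taken in the pure language of $A$-modules.
\end{notation}

The third formula in the next proof is an adaptation of the one found by Becker, Denef and Lipshitz for finite residue fields \cite{BDL}.

\begin{lemma}\label{pp}
The subgroups $\F_p((T))$, $\OO$ and $\ker(\res)$ are p.p.\ definable.
\end{lemma}

\begin{proof}
The first is defined by $\sigma(x)=x$. The second is defined by $\exists y\,(y^p-y=Tx^p)$. Indeed Hensel's lemma applies if $x\in\OO$, and otherwise the value of $Tx^p$ is negative and prime to $p$. For the third, let $H$ be the group of all elements
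\[
z_0^p-\sigma(z_0)+Tz_1^p+\dots+T^{p-1}z_{p-1}^p\qquad(z_i\in K).
\]
They have constant term $0$. Conversely $H$ contains $(\phi-1)K$. So it contains every $x\in T\OO$, since $x=(\phi-1)(-\sum_{j\geq0}\phi^j(x))$. If $a\in\Fp$ and $p\nmid m$, then $aT^{-m}\in T^iK^p\subseteq H$ for some $0<i<p$, and $aT^{-mp^j}$ is congruent to $aT^{-m}$ modulo $(\phi-1)K$. Hence $H=\ker(\res)$.
\end{proof}

Let $M=\F_p((T))/\F_p[[T]]$, an $\F_p$-vector space with basis $(T^{-m})_{m\geq1}$. Call a map $M^s\to M^s$ p.p.\ definable if the preimage of its graph is a p.p.\ definable subgroup of $K^{2s}$. Such maps are closed under sums and composition. Define linear maps $\mu_d,\rho_d\colon M\to M$ by
\[
\mu_d(T^{-m})=T^{-dm},\qquad
\rho_d(T^{-m})=\begin{cases}T^{-m/d}&\text{if } d\mid m,\\ 0&\text{otherwise.}\end{cases}
\]
To define them we pair $M$ with a generating series by means of $\res$, as Kartas does with a geometric series in \cite{Ka}.

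\begin{lemma}\label{mahler}
For $d\in\{2,3,5\}$, the maps $\mu_d$ and $\rho_d$ are p.p.\ definable.
\end{lemma}

\begin{proof}
For $x=\sum_m x_mT^{-m}\in\F_p((T))$ and $i,d\geq1$ we have
\[
\res(T^ix\,\omega_d)=\sum_{j\geq0}x_{i+dj}\,b_j .
\]
Let $x,y\in\F_p((T))$ have classes $\bar x,\bar y$ in $M$. As the $b_j$ are linearly independent, $\bar y=\rho_d(\bar x)$ if and only if $\res(Ty\,\omega_1-T^dx\,\omega_d)=0$. Likewise $\bar x=\mu_d(\bar y)$ if and only if $\bar y=\rho_d(\bar x)$ and $\res(T^ix\,\omega_d)=0$ for $1\leq i<d$. Now apply Lemma \ref{pp}.
\end{proof}

We use counter machines in the arithmetic form of Minsky and Conway (\cite{Mi}, \cite{Co}). A machine has states $0,1,\dots,s$, and it halts on reaching state $0$. A configuration is a pair $(i,m)$, where $i$ is a state and $m\geq1$; the three counters are the exponents of $2$, $3$ and $5$ in $m$. Each state $i\geq1$ carries an instruction of one of two kinds, with $d\in\{2,3,5\}$:
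\begin{enumerate}
\item replace $m$ by $dm$ and go to state $j$;
\item if $d\mid m$, replace $m$ by $m/d$ and go to state $j$; otherwise go to state $j'$.
\end{enumerate}
For every recursively enumerable $S\subseteq\N$ there is a machine which halts from $(1,2^n)$ if and only if $n\in S$. (By \cite{Mi} two counters suffice when one of them initially holds $2^n$, and with a third counter one first computes $2^n$ from $n$.) The passage from such an iteration to a linear equation is in the spirit of the reformulation of the Collatz problem by Berg and Meinardus \cite{BM}.

\begin{theorem}\label{linear}
For every recursively enumerable set $S\subseteq\N$ there is a p.p.\ formula $\theta(x)$ such that, for all $n\in\N$,
\[
\Fp((T))\models\theta(T^{-2^n})\iff n\in S .
\]
In particular, the existential theory of the $A$-module $\Fp((T))$ is undecidable.
\end{theorem}

\begin{proof}
Take a machine for $S$. For $1\leq i\leq s$ let $[i,m]\in M^s$ be the vector with $T^{-m}$ in position $i$ and $0$ elsewhere. These vectors form a basis of $M^s$. Put $[0,m]=0$, and let $C$ be the linear map sending each basis vector to the vector of the next configuration. The entries of the matrix of $C$ are sums of maps $\mu_d$, $\rho_d$ and $1-\mu_d\rho_d$. So by Lemma \ref{mahler} there is a p.p.\ formula $\theta(x)$ saying that $x\in\F_p((T))$ and $(\bar x,0,\dots,0)\in(1-C)M^s$.

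Let $w=[1,2^n]$. If $n\in S$, then $C^jw=0$ for large $j$, and $w=(1-C)\sum_jC^jw$. For the converse, let $\chi\colon M^s\to\F_p$ be the linear form with $\chi([i,m])=1$ if the machine runs forever from $(i,m)$, and $\chi([i,m])=0$ otherwise. Then $\chi\circ C=\chi$, so $\chi$ vanishes on $(1-C)M^s$. Thus $w\in(1-C)M^s$ implies $n\in S$.

Finally, $n\in S$ if and only if there is $x\neq0$ with $\theta(x)$ and $(T^{2^n}x)^p=T^{2^n}x$. Taking $S$ nonrecursive gives the last assertion.
\end{proof}

\section{Valued fields with an isometry}

From now on $(K,v)$ is a field with a nontrivial real valuation of residue characteristic $p>0$, with valuation ring $\OO$. We fix an automorphism $\sigma$ of $K$ with $v\circ\sigma=v$, and denote its fixed field by $\Fix(\sigma)$. The characteristic of $K$ may be $0$ or $p$. In the second case $v(p)=+\infty$, and upper bounds by $v(p)$ are vacuous.

\begin{notation}
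We write $x\equiv y$ for $x-y\in\OO$, and we put
\[
\partial x=\sigma(x)-x,\qquad h(x)=\max\{0,-v(x)\},\qquad W=\{x\in K: px^p\in\OO\}.
\]
\end{notation}

The number $h(x)$ depends only on $x$ modulo $\OO$. We have $h(x+y)\leq\max\{h(x),h(y)\}$, with equality if $h(x)\neq h(y)$. The set $W$ is given by $p\,h(x)\leq v(p)$, so it is an $\OO$-module which contains $\OO$ and is stable under $\partial$. For $x,y\in W$ the binomial formula gives $(x+y)^p\equiv x^p+y^p$. Therefore $x\mapsto x^p$ induces an additive map $W/\OO\to K/\OO$, and
\begin{equation}\label{commute}
\partial(x^p)\equiv(\partial x)^p\qquad(x\in W).
\end{equation}

\begin{definition}
We consider the following conditions on $(K,v,\sigma)$, where $r$ is a power of $p$.
\begin{enumerate}
\item[(I)] If $x\in W$ and $x\equiv(\partial x)^p$, then $x\in\OO$.
\item[(T$_r$)] There are $\pi\in\Fix(\sigma)^\times$ and $a\in K$ such that
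\[
0<r\,v(\pi)\leq v(p),\qquad v(\pi a)>0,\qquad a+\sigma(a)+\dots+\sigma^{r-1}(a)=1 .
\]
\end{enumerate}
\end{definition}

An element $x$ is called \emph{periodic} if $\sigma^n(x)=x$ for some $n\geq1$.

\begin{lemma}\label{injective}
Condition {\rm(I)} holds if $v$ is discrete, or if the periodic elements are dense in $K$.
\end{lemma}

\begin{proof}
Let $x\in W$ satisfy $x\equiv(\partial x)^p$, and suppose that $h(x)>0$. By \eqref{commute} we have $\partial^jx\equiv(\partial^{j+1}x)^p$ for all $j$, so $h(\partial^jx)=h(x)/p^j$. This is impossible if $v$ is discrete. In any case it shows that the $\partial^jx$ are pairwise distinct modulo $\OO$. If the periodic elements are dense, the class of $x$ in $K/\OO$ has a finite orbit under $\sigma$. That class is killed by $p$, so its orbit generates a finite group. This group contains the classes of all the $\partial^jx$, a contradiction.
\end{proof}

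Condition (T$_r$) provides approximate eigenvectors of $\partial$, through the usual resolvent from the proof of Hilbert's Theorem 90.

\begin{lemma}\label{eigen}
Let $\pi$ and $a$ be as in {\rm(T$_r$)}, and let $\tau\in\Fix(\sigma)\cap\pi\OO$. Then there is $\omega\in\OO^\times$ with $\partial\omega-\tau\omega\in\pi^{r-1}\OO$.
\end{lemma}

\begin{proof}
Put $\omega=\sum_{i=0}^{r-1}(1+\tau)^{r-1-i}\sigma^i(a)$. Then $\omega\in1+\tau a\OO$, so $\omega$ is a unit. Applying $\partial$ to the last equation of (T$_r$) gives $\sigma^r(a)=a$. Hence
\[
\partial\omega-\tau\omega=\sigma(\omega)-(1+\tau)\omega=\bigl(1-(1+\tau)^r\bigr)a\in\tau a\,(\tau^{r-1}\OO+p\OO),
\]
because $r$ is a power of $p$. It remains to note that $\tau a\in\OO$ and $p\in\pi^r\OO$.
\end{proof}

\section{Basic systems}

Throughout this section we assume (I). We study one system of congruences, and use it to define exponentiation and then multiplication in the value group.

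\begin{notation}\label{corners}
Given a real number $\delta>0$, put
\[
\ell_j(\gamma)=p^j(\gamma-j\delta)\quad(j\in\N),\qquad E_\delta(\gamma)=\max_{j\in\N}\ell_j(\gamma)\quad(\gamma>0).
\]
The function $E_\delta$ is positive, convex and piecewise affine. We have
\[
\ell_{j+1}(\gamma)-\ell_j(\gamma)=p^j(p-1)(\gamma-\kappa_j),\qquad\text{where }\ \kappa_j=\Bigl(j+1+\frac1{p-1}\Bigr)\delta .
\]
We call the $\kappa_j$ the \emph{corners}; consecutive corners are at distance $\delta$. If $\gamma$ is not a corner, the maximum defining $E_\delta(\gamma)$ is attained at a single index, namely the least $n$ with $\gamma<\kappa_n$.
\end{notation}

\begin{lemma}\label{key}
Let $\tau\in\Fix(\sigma)^\times$ with $\delta=v(\tau)>0$. Let $u\in K$ satisfy $\partial u\equiv\tau u$ and $\gamma=h(u)>0$. Consider the conditions
\begin{equation}\label{system}
y\in W,\qquad y\equiv u+(\partial y)^p .
\end{equation}
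\begin{enumerate}
\item If $\gamma$ is not a corner, every solution $y$ satisfies $h(y)=E_\delta(\gamma)$.
\item If $p\,E_\delta(\gamma)\leq v(p)$, there is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tau$ is fixed and integral, $\partial^ju\equiv\tau^ju$ for all $j$. Choose $J$ with $\tau^Ju\in\OO$, and put $\alpha_j=p^jh(\tau^ju)=\max\{0,\ell_j(\gamma)\}$.

(1) Applying $\partial^j$ to \eqref{system} and using \eqref{commute}, we get
\[
\partial^jy\equiv\tau^ju+(\partial^{j+1}y)^p\qquad(j\geq0).
\]
For $j=J$, condition (I) gives $\partial^Jy\in\OO$. So the numbers $\beta_j=p^jh(\partial^jy)$ satisfy $\beta_J=0$ and
\[
\beta_j\leq\max\{\alpha_j,\beta_{j+1}\},\qquad\text{with equality if }\alpha_j\neq\beta_{j+1}.
\]
Let $n$ be the unique index at which $\alpha_n$ is largest. Then $\alpha_n=E_\delta(\gamma)>0$, so $n<J$. Descending from $J$, we find $\beta_{n+1}\leq\max_{j>n}\alpha_j<\alpha_n$, whence $\beta_n=\alpha_n$. As $\alpha_j<\alpha_n$ for $j<n$, we then get $\beta_j=\alpha_n$ for all $j\leq n$. In particular $h(y)=\beta_0=E_\delta(\gamma)$.

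(2) Put $y=\sum_{j<J}(\tau^ju)^{p^j}$. By hypothesis $(\tau^ju)^{p^i}\in W$ whenever $i\leq j$. So $y\in W$, and repeated use of \eqref{commute} gives $\partial\bigl((\tau^ju)^{p^j}\bigr)\equiv(\tau^{j+1}u)^{p^j}$. Therefore
\[
(\partial y)^p\equiv\sum_{j<J}(\tau^{j+1}u)^{p^{j+1}}\equiv y-u .\qedhere
\]
\end{proof}

The $n$th affine piece of $E_\delta$ has slope $p^n$, and its line meets the horizontal axis at $n\delta$. The next formula recovers these two numbers from four nearby values of $E_\delta$.

\begin{definition}\label{theta}
Let $c=4p$. We let $\Theta(e,g,b)$ be the existential $\LL_{\sigma,v}$-formula which says that
\[
egb\neq0,\qquad\sigma(e)=e,\qquad v(e)>0,\qquad g\in\OO,\qquad b\in e\OO,
\]
and that for $i=1,2,3,4$
\[
\exists u_i\,\exists y_i\ \left\{
\begin{array}{l}
\partial u_i\equiv e^cu_i,\\[2pt]
py_i^p\in\OO,\quad y_i\equiv u_i+(\partial y_i)^p,\\[2pt]
u_i\,g^ce^{c+i}\in\OO^\times,\quad y_i\,b^{c+i}\in\OO^\times .
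\end{array}\right.
\]
\end{definition}

\begin{lemma}\label{exponential}
\begin{enumerate}
\item If $\Theta(e,g,b)$ holds, there is $n\in\N$ such that $v(g)=n\,v(e)$ and $v(b)=p^nv(e)$.
\item Let $m\geq1$ and $n\geq0$. Let $\pi$ be as in {\rm(T$_r$)} for some $r>p^{n+1}(c+4)m$, and let $e=\pi^m$. Then $\Theta(e,e^n,e^{p^n})$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts put $\varepsilon=v(e)$, $\tau=e^c$ and $\delta=c\varepsilon$.

(1) The numbers $\gamma_i=h(u_i)=c\,v(g)+(c+i)\varepsilon$ are distinct and lie in an interval of length $3\varepsilon<\delta$. So at least three of them are not corners. For those, Lemma \ref{key}(1) gives
\[
E_\delta(\gamma_i)=h(y_i)=(c+i)\,v(b)=\frac{v(b)}{\varepsilon}\bigl(\gamma_i-c\,v(g)\bigr).
\]
A convex function which agrees with an affine function at three points agrees with it on the interval they span. Hence the affine function $\gamma\mapsto\frac{v(b)}{\varepsilon}(\gamma-c\,v(g))$ is one of the $\ell_n$. Comparing slopes and zeros, we get $v(b)=p^n\varepsilon$ and $c\,v(g)=n\delta=cn\varepsilon$.

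(2) Put $\gamma_i=(cn+c+i)\varepsilon$. Then $(n+1)\delta<\gamma_i\leq(n+1+\frac1p)\delta$. So $\gamma_i<\kappa_n$, and $\gamma_i>\kappa_{n-1}$ if $n\geq1$. Thus $\gamma_i$ is not a corner, and
\[
\gamma_i\leq E_\delta(\gamma_i)=\ell_n(\gamma_i)=p^n(c+i)\varepsilon .
\]
By the choice of $r$ we have $p\,E_\delta(\gamma_i)\leq(r-1)v(\pi)\leq v(p)$. Take $\omega$ as in Lemma \ref{eigen} and put $u_i=\omega\,e^{-(cn+c+i)}$. Then $h(u_i)=\gamma_i$, and $\partial u_i\equiv\tau u_i$ because $\gamma_i\leq(r-1)v(\pi)$. Lemma \ref{key} now provides a solution $y_i$ of \eqref{system} for $u=u_i$, and shows that $h(y_i)=(c+i)p^n\varepsilon$, as required.
\end{proof}

\begin{definition}
Let $\Pi(e,g_1,g_2,g_3)$ be the formula
\[
\exists b\,\exists b'\ \bigl(\Theta(e,g_2,b)\ \wedge\ \Theta(eg_1,\,g_2g_3,\,b')\ \wedge\ \Theta(e^2g_1,\,g_2^2g_3,\,bb')\bigr).
\]
\end{definition}

\begin{lemma}\label{product}
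Let $n_1,n_2,n_3\in\N$.
\begin{enumerate}
\item If $\Pi(e,g_1,g_2,g_3)$ holds and $v(g_i)=n_iv(e)$ for $i=1,2,3$, then $n_3=n_1n_2$.
\item If $\pi$ is as in {\rm(T$_r$)} for some $r>p^{n_2+1}(c+4)(n_1+2)$, then $\Pi(\pi,\pi^{n_1},\pi^{n_2},\pi^{n_1n_2})$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\varepsilon=v(e)$ and $\varepsilon'=v(eg_1)=(n_1+1)\varepsilon$. Let $n,n',n''$ be the integers given by Lemma \ref{exponential}(1) for the three occurrences of $\Theta$. Then $n=n_2$. Computing $v(g_2^2g_3)$ and $v(bb')$ in two ways, we get
\[
n\varepsilon+n'\varepsilon'=n''(\varepsilon+\varepsilon'),\qquad p^n\varepsilon+p^{n'}\varepsilon'=p^{n''}(\varepsilon+\varepsilon').
\]
Since $x\mapsto p^x$ is strictly convex and $\varepsilon,\varepsilon'>0$, this forces $n'=n$. So $(n_2+n_3)\varepsilon=v(g_2g_3)=n_2(n_1+1)\varepsilon$.

(2) Apply Lemma \ref{exponential}(2) with $n=n_2$ and with $m=1$, $m=n_1+1$ and $m=n_1+2$.
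\end{proof}

\section{Undecidability}

By a \emph{Diophantine system} we mean a finite set of equations of the forms $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=x_l$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, every recursively enumerable subset of a power of $\N$ is a projection of the set of solutions in $\N$ of such a system. In particular solvability in $\N$ is undecidable.

\begin{theorem}\label{general}
From $p$ and a Diophantine system $D$ one can compute an existential $\LL_{\sigma,v}$-sentence $\psi_D$ with the following properties.
\begin{enumerate}
\item If $\psi_D$ holds in some $(K,v,\sigma)$ satisfying {\rm(I)}, then $D$ has a solution in $\N$.
\item If $D$ has a solution in $\N$, there is $r$ such that $\psi_D$ holds in every $(K,v,\sigma)$ satisfying {\rm(I)} and {\rm(T$_r$)}.
\end{enumerate}
Consequently, if $(K,v,\sigma)$ satisfies {\rm(I)} and all the {\rm(T$_r$)}, its existential $\LL_{\sigma,v}$-theory is undecidable.
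\end{theorem}

\begin{proof}
Let $x_1,\dots,x_s$ be the unknowns of $D$. The sentence $\psi_D$ says that there are $e,g_1,\dots,g_s$ satisfying $\exists b\,\Theta(e,g_i,b)$ for each $i$, together with
\[
\begin{array}{ll}
g_i=e&\text{for each equation }x_i=1,\\[2pt]
g_ig_j=g_l&\text{for each equation }x_i+x_j=x_l,\\[2pt]
\Pi(e,g_i,g_j,g_l)&\text{for each equation }x_ix_j=x_l.
\end{array}
\]
Given such elements, the numbers $n_i=v(g_i)/v(e)$ lie in $\N$ by Lemma \ref{exponential}(1), and they solve $D$ by Lemma \ref{product}(1). Conversely, let $(n_i)$ be a solution of $D$. Choose a power $r$ of $p$ exceeding the finitely many bounds required by Lemmas \ref{exponential}(2) and \ref{product}(2). If $\pi$ is as in (T$_r$), then $e=\pi$ and $g_i=\pi^{n_i}$ witness $\psi_D$.
\end{proof}

\begin{corollary}\label{laurent}
Let $k$ be a field of characteristic $p$ with an automorphism $\sigma$ such that $\sigma-1$ is onto, and extend $\sigma$ coefficientwise to $k((T))$. Then the existential $\LL_{\sigma,v}$-theory of $k((T))$ is undecidable. Moreover, for every recursively enumerable $S\subseteq\N^s$, the set of $(g_1,\dots,g_s)$ with $(v(g_1),\dots,v(g_s))\in S$ is existentially definable with the parameter $T$.
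\end{corollary}

\begin{proof}
The valuation is discrete, so (I) holds. In characteristic $p$ we have $1+\sigma+\dots+\sigma^{r-1}=(\sigma-1)^{r-1}$, so each (T$_r$) holds with $\pi=T$ and some $a\in k$. For the last assertion, take a system $D$ whose solution set projects onto $S$, set $e=T$ in $\psi_D$, and require that the relevant witnesses have the same values as the free variables.
\end{proof}

This applies for instance to every existentially closed difference field $k$ of characteristic $p$. Thus the Ax--Kochen--Ershov transfer of decidability, known for isometries in residue characteristic $0$ and for Witt vectors (\cite{BMS}, \cite{AD}), fails for Laurent series in characteristic $p$, already for existential sentences.

Recall that the order of an element of a profinite group is the supernatural order of the closed subgroup it generates.

\begin{corollary}\label{galois}
Let $E$ be $\Q_p$ or $\F_p((T))$, and let $\sigma\in\mathrm{Gal}(E^{sep}/E)$ have order divisible by $p$. Let $K$ be $E^{sep}$ or its completion. Then the existential $\LL_{\sigma,v}$-theory of $K$ is undecidable.
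\end{corollary}

\begin{proof}
The elements of $E^{sep}$ are periodic, so (I) holds. Let $F$ be the fixed field of $\sigma$ in $E^{sep}$. Its absolute Galois group is procyclic, and it is torsion-free by the Artin--Schreier theorem, since $F$ is not formally real. So its $p$-part is $\Z_p$. For each power $r$ of $p$, the fixed field $F_r$ of $\sigma^r$ therefore has degree $r$ over $F$, and $\Tr_{F_r/F}=1+\sigma+\dots+\sigma^{r-1}$. In characteristic $p$ we obtain (T$_r$) by taking for $a$ any element of trace $1$, and for $\pi$ a high power of $T$.

Suppose that $E=\Q_p$. We use the following result of Tate \cite[\S3.2, Proposition 9]{Ta}: if $E_\infty$ is a totally ramified $\Z_p$-extension of a finite extension of $\Q_p$, and $L/E_\infty$ is finite, then $\Tr_{L/E_\infty}(\OO_L)$ contains the maximal ideal of $\OO_{E_\infty}$.

The field $F$ contains such an $E_\infty$. Indeed $F\neq\Q_p$, since its absolute Galois group is procyclic, so $F$ contains a finite extension $E'$ of $\Q_p$ of degree at least $2$. By local class field theory $E'$ has a Galois extension with group $\Z_p^3$. The quotient of this group by the closed subgroup generated by $\sigma$ maps onto $\Z_p^2$. Hence $F$ contains two distinct $\Z_p$-extensions of $E'$. One of them is ramified, and so is totally ramified over one of its finite layers.

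Write $F_r=F(\xi)$. Let $L_0\subseteq F$ be generated over $E_\infty$ by the coefficients of the minimal polynomial of $\xi$ over $F$, and let $L=L_0(\xi)$. Then $\Tr_{L/L_0}$ is the restriction of $\Tr_{F_r/F}$. Choose $\eta\in E_\infty$ with $0<2r\,v(\eta)\leq v(p)$, and $a'\in\OO_L$ with $\Tr_{L/E_\infty}(a')=\eta$. The element $w=\Tr_{L/L_0}(a')$ has trace $\eta$ over $E_\infty$, so $v(w)\leq v(\eta)$. Then $a=a'/w$ and $\pi=\eta^2$ satisfy (T$_r$).
\end{proof}

The hypothesis on $\sigma$ holds as soon as $\sigma$ acts nontrivially on the unramified $\Z_p$-extension of $E$, hence outside a set of Haar measure zero.

\section{Lifts of the Frobenius map}

In this section $F$ is a henselian field with a nontrivial real valuation and finite residue field $\F_q$ of characteristic $p$. We let $F^{ur}$ be its maximal unramified extension, $\breve F$ the completion of $F^{ur}$, and $\sigma$ the isometry of these fields over $F$ which induces $x\mapsto x^q$ on the residue field $\Fp$. We first remove the valuation from the language.

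\begin{lemma}\label{units}
Let $U=\{\sigma(y)/y: y\in(F^{ur})^\times\}$. Then the valuation ring of $F^{ur}$ is $(U+U)\cup(1+U+U)$.
\end{lemma}

\begin{proof}
As $\sigma$ is an isometry, the elements of $U$ are units. If $x$ is integral then $x$ or $x-1$ is a unit, so it suffices to show that every unit $x$ lies in $U+U$.

Write the residue of $x$ as $\alpha+\beta$, with $\alpha,\beta\in\Fp$ linearly independent over $\F_q$. Choose $n$ such that $\alpha,\beta\in\F_{q^n}$ and $x$ lies in the unramified extension $F_n/F$ of degree $n$. After multiplying $n$ by $q-1$, we may assume that $\alpha$ and $\beta$ have norm $1$ from $\F_{q^n}$ to $\F_q$. In a basis of $\OO_{F_n}$ over $\OO_F$, the map
\[
u\longmapsto\bigl(\Nm_{F_n/F}(u),\ \Nm_{F_n/F}(x-u)\bigr)
\]
is given by polynomials over $\OO_F$. Its reduction sends $\alpha$ to $(1,1)$, and has differential $z\mapsto(\Tr(z/\alpha),-\Tr(z/\beta))$ at that point. This differential is onto, because $1/\alpha$ and $1/\beta$ are linearly independent over $\F_q$ and the trace form is nondegenerate. By Hensel's lemma there is $u\in F_n$ such that $u$ and $x-u$ both have norm $1$. They belong to $U$ by Hilbert's Theorem 90.
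\end{proof}

\begin{proposition}\label{pure}
From $q$ and a Diophantine system $D$ one can compute an existential $\LL_\sigma$-sentence $\psi'_D$ with the following properties, where $K$ is either $F^{ur}$ or $\breve F$.
\begin{enumerate}
\item If $\psi'_D$ holds in $K$, then $D$ has a solution in $\N$.
\item If $D$ has a solution in $\N$, there is $r$, independent of $F$, such that $\psi'_D$ holds in $K$ whenever some $\pi\in F^\times$ satisfies $0<r\,v(\pi)\leq v(p)$.
\end{enumerate}
In particular, if $F$ has characteristic $p$ or is not discretely valued, Hilbert's tenth problem for $(K,\sigma)$ is undecidable.
\end{proposition}

\begin{proof}
By Definition \ref{theta}, we can write $\psi_D$ so that the valuation occurs only positively, in clauses $x\in\OO$ and in clauses ``$\sigma(e)=e$ and $v(e)>0$''. Let $O(x)$ be the existential $\LL_\sigma$-formula saying that $x$ or $x-1$ is a sum of two elements of the form $\sigma(y)/y$. To obtain $\psi'_D$, replace clauses of the first kind by $O(x)$, and clauses of the second kind by
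\[
\exists w\ \bigl(O(w)\ \wedge\ \sigma(w)=w\ \wedge\ e=w^q-w\bigr).
\]
In $K$ each new clause implies the old one, since $\sigma$ is an isometry and the residue of a fixed element of $\OO$ lies in $\F_q$. In $F^{ur}$ the converse holds as well, by Lemma \ref{units} and by Hensel's lemma in $F$.

Both $F^{ur}$ and $\breve F$ satisfy (I), by Lemma \ref{injective}. So (1) follows from Theorem \ref{general}(1). For (2), take $r$ from Theorem \ref{general}(2). The unramified extension of $F$ of degree $r$ has an integral element $a$ of trace $1$, so $F^{ur}$ satisfies (T$_r$) with the given $\pi$. Hence $\psi_D$, and with it $\psi'_D$, holds in $F^{ur}$. Being existential, $\psi'_D$ also holds in $\breve F$.
\end{proof}

\begin{theorem}\label{classification}
Let $F$ be complete with respect to a nontrivial real valuation, with finite residue field. The following are equivalent:
\begin{enumerate}
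\item the first-order theory of $(\breve F,\sigma)$ is decidable;
\item Hilbert's tenth problem for $(\breve F,\sigma)$ is decidable;
\item $F$ is a finite extension of $\Q_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $F$ has characteristic $0$ and is discretely valued, by Proposition \ref{pure}. Being complete with finite residue field, it is a finite extension of $\Q_p$.

Assume (3), and write $q=p^f$. Let $K_0=W(\Fp)[1/p]$, where $W(\Fp)$ is the ring of Witt vectors, and let $\sigma_0$ be the Witt Frobenius. The theory of $(K_0,\sigma_0)$ is decidable by \cite{BMS}. It remains so after naming a primitive $(q-1)$th root of unity $\zeta$, because the type of $\zeta$ is algebraic and hence isolated. By Krasner's lemma, $F$ is generated over $\Q_p(\zeta)$ by a root of an Eisenstein polynomial $P$ with coefficients in $\Z[\zeta]$. Then $\breve F=K_0[X]/(P)$, and $\sigma$ acts by $\sigma_0^f$ on the coefficients. So $(\breve F,\sigma)$ is interpretable in $(K_0,\sigma_0,\zeta)$, which gives (1).
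\end{proof}

\begin{corollary}\label{examples}
Hilbert's tenth problem is undecidable for each of the following difference fields.
\begin{enumerate}
\item The field $\Fp((T))$, with the isometry $\sum a_iT^i\mapsto\sum a_i^pT^i$ or with the contractive map $\sum a_iT^i\mapsto\sum a_iT^{pi}$.
\item The separable closure of $E=\Q$, $\Q_p$, $\F_p(T)$ or $\F_p((T))$, with any $\sigma\in\mathrm{Gal}(E^{sep}/E)$ which preserves an extension of the $p$-adic or $T$-adic valuation and induces $x\mapsto x^p$ on the residue field.
\item The completions of the fields in {\rm(2)}, and in particular $\Cp$.
\item The maximal abelian extension of $\Q_p$, with its Frobenius automorphism over $\Q_p(\mu_{p^\infty})$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Proposition \ref{pure}. For (1) take $F=\F_p((T))$, and note that $y=\sigma(x)$ is equivalent to $\phi(y)=x^p$, where $\phi$ is the contractive map. For (2) and (3) let $F$ be the fixed field of $\sigma$ in $E^{sep}$. It contains the decomposition field, so it is henselian. Its absolute Galois group is procyclic and maps onto $\mathrm{Gal}(\Fp/\F_p)=\widehat{\Z}$, hence isomorphically. So $F$ has residue field $\F_p$ and $F^{ur}=E^{sep}$. In particular $F$ has value group $\Q$. For (4) take $F=\Q_p(\mu_{p^\infty})$ and use the local Kronecker--Weber theorem.
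\end{proof}

The decidable cases of Theorem \ref{classification} also give an undecidable problem when they are taken together.

\begin{corollary}
Let $F_m=\Q_p(p^{1/m})$. No algorithm decides whether a system of difference equations with integer coefficients has a solution in $\breve F_m$ for some $m$. The same is true with ``for all large $m$'' in place of ``for some $m$''.
\end{corollary}

\begin{proof}
By Proposition \ref{pure} with $q=p$, each of these two properties of $\psi'_D$ is equivalent to the solvability of $D$ in $\N$.
\end{proof}

\begin{remark}
Condition (I) fails in the Hahn field $\Fp((T^{\Q}))$ with the coefficientwise Frobenius. Indeed, if $a_0=1$ and $(a_{j+1}^p-a_{j+1})^p=a_j$, then $x=\sum_{j\geq0}a_jT^{-1/p^j}$ satisfies $x=(\partial x)^p$. So our method gives no information on that field. Nor does it apply to the Galois automorphisms of $\Cp$ of order prime to $p$.
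\end{remark}

\end{document}
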